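\documentclass[a4paper,11pt]{amsart}

\usepackage{mathpazo}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Hopf}{\mathcal{H}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\title[Cancellation in the domination relation]
      {Cancellation of direct factors\\ in the domination relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A manifold dominates another one if it maps to it with non-zero
  degree. We construct closed manifolds such that $M \times W$
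  dominates~$N \times W$ although $M$ does \emph{not} dominate~$N$.
  This solves the stability problem for non-domination in the
  negative. In contrast, we prove that the factor~$W$ can always be
  cancelled if $N$ is aspherical or has non-zero simplicial volume.
\end{abstract}

\maketitle

\section{Introduction}

Maps of non-zero degree compare the complexity of manifolds. For
oriented closed connected manifolds $M$ and~$N$ of the same dimension,
one says that $M$ \emph{dominates}~$N$, and writes~$M \geq N$, if there
is a map~$M \longrightarrow N$ of non-zero degree. Domination is
clearly preserved by direct products. For non-domination this is far
from clear, because obstructions such as simplicial volume are
multiplicative only up to a constant~\cite{vbc}. This leads to the
stability problem studied by Kotschick, L\"oh, and
Neofytidis~\cite{kln} (see also~\cite{ordering,survey}):

\begin{question}[stability of non-domination]\label{q:main}
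  Does $M \times W \geq N \times W$ always imply that~$M \geq N$\;?
\end{question}

Kotschick, L\"oh, and Neofytidis proved that the answer is positive if
$N$ is not dominated by a non-trivial product~\cite{kln}. The later
product formulae for mapping degree sets also assume that one factor
of the target is not dominated by
products~\cite{selfmaps}, \cite[Theorem~4.6]{nww}. We show that in
general the answer is negative:

\begin{thm}\label{thm:counter}
  Let $n \in \N_{\geq 739}$. Then there are oriented closed connected
  smooth manifolds $M$, $N$, and~$W$ with $\dim M = \dim N = n$ such
  that
  \[ M \times W \geq N \times W
     \qquad\text{and}\qquad
     M \ngeq N.
  \]
\end{thm}

For $n = 739$, the target~$N$ is a sphere bundle over a product of two
spheres. We have not tried to minimise the dimension.

For the most prominent classes of targets, on the other hand, no
hypothesis on domination by products is necessary:

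\begin{thm}\label{thm:cancel}
  Let $M$, $N$, and~$W$ be oriented closed connected manifolds with
  $M \times W \geq N \times W$. Then $M \geq N$ holds in each of the
  following cases:
  \begin{enumerate}
    \item The simplicial volume~$\|N\|$ is non-zero.
    \item The manifold~$N$ is aspherical.
    \item There are an integer~$d \geq 2$ and a self-map of~$W$ that
      induces multiplication by~$d^j$ on~$H^j(W;\Q)$ for all~$j$.
  \end{enumerate}
\end{thm}

The third case includes spheres, tori, and all simply connected formal
manifolds~\cite{sullivan,shiga}. Moreover, the two classical
obstructions to domination turn out to be stable without any
hypothesis:

\begin{cor}\label{cor:stable}
  If $M \times W \geq N \times W$, then $\|M\| \geq \|N\|$, and the
  graded algebra~$H^*(N;\Q)$ embeds into~$H^*(M;\Q)$.
\end{cor}

Our starting point is the argument by which Fauser and L\"oh show that
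strong inflexibility passes to products~\cite[Section~3.2]{fl}. They
express the degree of a map into a product as a cup product, and they
control the two factors by representing homology classes by manifolds.
They then apply this to circle bundles with non-zero Euler class. For
Theorem~\ref{thm:counter} we use this argument as a method of
construction. The cup product only sees one K\"unneth component of the
fundamental class of~$M$, and Thom's representation theorem allows us
to prescribe a second component at will. For a suitable sphere
bundle~$N$ with non-zero Euler class, the contributions of these two
components cancel in the degree of every map~$M \longrightarrow N$.
Theorem~\ref{thm:cancel} rests on a one-parameter deformation of the
same cup product.

\subsection*{Organisation of this article}

Section~\ref{sec:prod} contains the degree formula and the version of
Thom's theorem that we need. Theorem~\ref{thm:cancel} and
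Corollary~\ref{cor:stable} are proved in Section~\ref{sec:cancel}. In
Section~\ref{sec:bundles} we describe maps into sphere bundles, and in
Section~\ref{sec:counter} we use this description to prove
Theorem~\ref{thm:counter}.

\section{Domination and products}\label{sec:prod}

We first fix notation and set up the two tools taken from the product
argument.

\subsection{Terminology}

Unless stated otherwise, manifolds are oriented, closed, connected and
of positive dimension, and (co)homology has coefficients in~$\Q$. We
write $[M]$ for the fundamental class of~$M$ and $[M]^*$ for the dual
cohomology class. The degree of a homogeneous class~$b$ is denoted
by~$|b|$. Cup products are often written as juxtaposition.

\begin{defi}[K\"unneth components]
  Let $X_0,\dots,X_k$ be spaces with finite-dimensional homology, let
  $\omega \in H^*(X_0 \times \dots \times X_k)$, and let
  $J = (j_0,\dots,j_k) \in \N^{k+1}$. The \emph{K\"unneth
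  component}~$\omega_J$ is the component of~$\omega$ in
  \[ H^{j_0}(X_0) \otimes \dots \otimes H^{j_k}(X_k). \]
  We use the same notation in homology.
\end{defi}

\begin{rem}\label{rem:inj}
  Let $G \colon X \longrightarrow N$ be a map from a connected
  CW-complex to an $n$-manifold with~$G^*[N]^* \neq 0$. Then $G^*$ is
  injective in all degrees, by Poincar\'e duality. Moreover, the image
  of~$\pi_1(G)$ has finite index: otherwise $G$ would factor through a
  connected non-compact $n$-manifold, whose cohomology in degree~$n$
  is zero.
\end{rem}

\subsection{Maps into products}

Let $f = (g,h) \colon L \longrightarrow N \times W$ be a map between
manifolds of the same dimension. As in~\cite[Section~3.2]{fl}, we have
\begin{equation}\label{eq:degree}
  \deg f
  = \pm \bigl\langle g^*[N]^* \cup h^*[W]^*, [L] \bigr\rangle
  = \pm \bigl\langle g^*[N]^*, h^*[W]^* \cap [L] \bigr\rangle.
\end{equation}
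We will apply this to maps of the following shape.

\begin{prop}[exchanging a factor]\label{prop:exchange}
  Let $M$ and~$N$ be $n$-manifolds, let $W$ be a $w$-manifold, and let
  $X$ and~$Y$ be finite CW-complexes. Consider maps
  \[ g \colon X \times Y \longrightarrow N, \qquad
     q \colon W \longrightarrow Y, \qquad
     (e,h) \colon M \longrightarrow X \times W.
  \]
  Let $\sigma \times [W]$ be the K\"unneth component of~$(e,h)_*[M]$
  in~$H_{n-w}(X) \otimes H_w(W)$. Then the map
  \begin{align*}
    f \colon M \times W & \longrightarrow N \times W \\
    (m,x) & \longmapsto \bigl( g(e(m),q(x)),\, h(m) \bigr)
  \end{align*}
  has degree~$\pm \langle g^*[N]^*, \sigma \times q_*[W] \rangle$.
\end{prop}

\begin{proof}
  Let $\beta := h^*[W]^* \cap [M]$. By~\eqref{eq:degree}, we have
  \[ \deg f = \pm \bigl\langle g^*[N]^*, e_*\beta \times q_*[W] \bigr\rangle. \]
  Naturality of the cap product gives
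  \[ e_*\beta
     = (\pr_X)_* \bigl( (1 \times [W]^*) \cap (e,h)_*[M] \bigr)
     = \pm \sigma,
  \]
  because $[W]^*$ annihilates all homology classes of~$W$ of degree
  less than~$w$.
\end{proof}

\subsection{Representing homology classes by manifolds}

We need control over the cohomology of the manifolds in Thom's
theorem. This is a standard application of surgery below the middle
dimension; a version for fundamental groups was used by Crowley and
L\"oh~\cite[Section~3]{crowleyloeh}.

\begin{prop}[controlled representation]\label{prop:thom}
  Let $Z$ be a connected finite CW-complex, let $r \geq 2$
  and~$m \geq 2r$, and let $\mu \in H_m(Z)$. Then there are a smooth
  $m$-manifold~$P$ and a map~$p \colon P \longrightarrow Z$ with the
  following properties:
  \begin{enumerate}
    \item We have $p_*[P] = c \cdot \mu$ for some~$c \in \Q_{>0}$.
    \item The map $p^* \colon H^j(Z) \longrightarrow H^j(P)$ is
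      bijective for~$j < r$ and injective for~$j \leq m-r$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Every rational homology class has a positive multiple that is
  represented by a closed, possibly disconnected, stably framed
  manifold~\cite{thom,serre}. We choose such a representative
  for~$\mu$. For every~$j \leq m-r$ and every element of a basis
  of~$H_j(Z)$ we also choose a representative~$Q \longrightarrow Z$,
  and we form the composition
  $Q \times S^{m-j} \longrightarrow Q \longrightarrow Z$, which
  represents zero in~$H_m(Z)$. The disjoint union of all these
  $m$-manifolds is a stably framed manifold~$P_0$ with a map to~$Z$.
  This map represents a positive multiple of~$\mu$ and is surjective
  on~$H_j$ for~$j \leq m-r$.

  As $m \geq 2r$, finitely many framed surgeries on spheres of
  dimension less than~$r$ turn it into an $r$-connected
  map~$p \colon P \longrightarrow Z$~\cite[Theorem~1.2]{wall}. In
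  particular, $P$ is connected and $p^*$ is bijective in degrees less
  than~$r$. The trace~$T$ of the surgeries is an oriented bordism
  over~$Z$, which gives the first property.

  The bordism~$T$ is built on~$P_0$ from handles of index at most~$r$,
  and hence on~$P$ from handles of index at least~$m+1-r$. So
  $H_j(P) \longrightarrow H_j(T)$ is surjective for~$j \leq m-r$. In
  these degrees, $H_j(T) \longrightarrow H_j(Z)$ is surjective as
  well, because $T$ contains~$P_0$. Dualising gives the injectivity
  of~$p^*$.
\end{proof}

\section{Factors that cancel}\label{sec:cancel}

We will now prove Theorem~\ref{thm:cancel}. Throughout this section,
\[ f = (g,h) \colon M \times W \longrightarrow N \times W \]
is a map of non-zero degree, $n := \dim M = \dim N$, and~$w := \dim W$.

\subsection{Eliminating the factor}

The restriction of~$g$ to~$M$ may have degree zero. We therefore feed
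the output of~$h$ back into~$f$ several times, in analogy with the
transfer function of a linear control system. Let
$s_0 \colon M^0 \longrightarrow W$ be the inclusion of a point, and set
\begin{align*}
  s_k & := h \circ (\id_M \times s_{k-1}) \colon M^k \longrightarrow W
      \qquad \text{for~$k \geq 1$},\\
  G   & := g \circ (\id_M \times s_w) \colon M^{w+1} \longrightarrow N.
\end{align*}
We denote the diagonal map from~$M$ to any of its powers by~$\Delta$.

\begin{prop}[a surviving component]\label{prop:component}
  There is a~$J \in \N^{w+1}$ with
  \[ \Delta^* \bigl( (G^*[N]^*)_J \bigr) \neq 0 \in H^n(M). \]
\end{prop}

\begin{proof}
  Let $z$ be a variable of degree~$0$ and let
  $R := H^*(M \times W)[z]$. We view $H^*(M)[z]$ as a subalgebra
  of~$R$. Let
  $\Phi_k \colon R \longrightarrow H^*(M)[z]$ be the homomorphisms of
  graded $H^*(M)[z]$-algebras determined by
  \[ \Phi_0(1 \times b) := 0
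     \qquad\text{and}\qquad
     \Phi_k(1 \times b) := z^{|b|} \cdot \Phi_{k-1}(h^*b)
  \]
  for all homogeneous~$b \in H^*(W)$ of positive degree. For
  all~$\alpha \in H^*(M \times W)$ we have
  \begin{equation}\label{eq:phi}
    \Phi_k(\alpha)
    = \sum_{J = (j_0,\dots,j_k)} z^{j_1 + 2j_2 + \dots + kj_k} \cdot
      \Delta^* \Bigl( \bigl((\id_M \times s_k)^*\alpha\bigr)_J \Bigr).
  \end{equation}
  Indeed, this is clear for~$k=0$. For the induction step it suffices
  to consider~$\alpha = a \times b$, and then the additional
  factor~$z^{|b|}$ is equal to~$z^{j_1 + \dots + j_k}$. Hence we only
  need to show that
  \begin{equation}\label{eq:nonzero}
    \Phi_w(\omega) \neq 0, \qquad\text{where } \omega := g^*[N]^*.
  \end{equation}

  Let $I \subset R$ be the ideal generated by the elements
  $1 \times b - z^{|b|} \cdot h^*b$, with $b \in H^*(W)$ homogeneous.
  We claim that
  \begin{equation}\label{eq:congruence}
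    \alpha \equiv \Phi_k(\alpha) \mod I + (z^{k+1})
    \qquad\text{for all~$\alpha \in R$}.
  \end{equation}
  It is enough to check this for~$\alpha = 1 \times b$
  with~$|b| > 0$. Modulo~$I$, this element is~$z^{|b|} \cdot h^*b$,
  which settles the case~$k=0$. For~$k>0$, we apply the induction
  hypothesis to~$h^*b$ and multiply by~$z^{|b|}$.

  Let $\delta \in H^w(W \times W)$ be the Poincar\'e dual of the
  diagonal. It satisfies $(1 \times b - b \times 1) \cup \delta = 0$
  for all~$b$, and $\delta_{(w,0)} = \pm [W]^* \times 1$. Let
  $\delta' \in R$ be the image of~$\delta$ under the algebra
  homomorphism
  \begin{align*}
    H^*(W \times W) & \longrightarrow R \\
    b \times b' & \longmapsto z^{|b|} \cdot h^*b \cup (1 \times b').
  \end{align*}
  Then $I \cdot \delta' = 0$, and so~\eqref{eq:congruence} yields
  \[ \omega \cup \delta' \equiv \Phi_w(\omega) \cup \delta' \mod (z^{w+1}). \]
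  The coefficient of~$z^w$ on the left is
  $\pm g^*[N]^* \cup h^*[W]^*$, which is non-zero
  by~\eqref{eq:degree}. This proves~\eqref{eq:nonzero}.
\end{proof}

The degree of~$G \circ \Delta \colon M \longrightarrow N$ is the sum
of the contributions of all K\"unneth components. It remains to prevent
these contributions from cancelling each other. This is easy if the
variable~$z$ can be realised by maps.

\begin{proof}[Proof of Theorem~\ref{thm:cancel}~(3)]
  Let $\psi$ be the given self-map of~$W$. By~\eqref{eq:nonzero},
  there is an~$i \in \N$ such that the polynomial~$\Phi_w(\omega)$ does
  not vanish at~$z = d^i$. Let $t_0 \colon M \longrightarrow W$ be
  constant and let
  $t_k := \psi^i \circ h \circ (\id_M, t_{k-1})$. By induction,
  $(\id_M,t_k)^*$ is the specialisation of~$\Phi_k$ at~$z = d^i$.
  Therefore, $g \circ (\id_M,t_w) \colon M \longrightarrow N$ has
  non-zero degree.
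\end{proof}

\subsection{Targets with non-zero simplicial volume}\label{subsec:simvol}

In the other two cases we use the commuting subgroups associated with
a map out of a product, following Kotschick and
L\"oh~\cite{kotschickloeh}.

By Proposition~\ref{prop:component} and Remark~\ref{rem:inj}, the
image~$\Gamma$ of~$\pi_1(G)$ has finite index in~$\pi_1(N)$. Let
$\overline N$ be the corresponding finite covering of~$N$ and let
$\overline G \colon M^{w+1} \longrightarrow \overline N$ be the lift
of~$G$. The class~$\overline G{}^*[\overline N]^*$ is a non-zero
multiple of~$G^*[N]^*$, so Proposition~\ref{prop:component} also holds
for~$\overline G$. It suffices to prove that~$M \geq \overline N$.

Let $\Gamma_0, \dots, \Gamma_w \subset \Gamma$ be the images of the
fundamental groups of the factors of~$M^{w+1}$. They commute with each
other and generate~$\Gamma$. Thus multiplication is an epimorphism
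\[ p \colon \Pi := \Gamma_0 \times \dots \times \Gamma_w \longrightarrow \Gamma. \]
Let $K$ be its kernel. If $(\gamma_0,\dots,\gamma_w) \in K$, then each
$\gamma_i$ is a product of elements of the groups~$\Gamma_j$
with~$j \neq i$, and so lies in the centre~$C_i$ of~$\Gamma_i$. Hence
\[ K \subset C_0 \times \dots \times C_w. \]

\begin{proof}[Proof of Theorem~\ref{thm:cancel}~(1)]
  The projection~$\Pi \longrightarrow \prod_i \Gamma_i/C_i$ descends to
  an epimorphism on~$\Gamma$ with abelian kernel. Let
  \[ c \colon \overline N \longrightarrow
     B(\Gamma_0/C_0) \times \dots \times B(\Gamma_w/C_w)
  \]
  be a map inducing it. By Gromov's mapping theorem, a
  $\pi_1$-surjective map with amenable kernel preserves the
  $\ell^1$-semi-norm on real homology~\cite{vbc,ivanov}. Since
  $\|\overline N\| \geq \|N\| > 0$, we obtain~$c_*[\overline N] \neq 0$.
  By the K\"unneth theorem, there are homogeneous classes~$\eta_i$ with
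  $c^*(\eta_0 \times \dots \times \eta_w) = [\overline N]^*$.

  The target of~$c \circ \overline G$ is aspherical, and
  $\pi_1(c \circ \overline G)$ is a product of $w+1$ homomorphisms. So
  $c \circ \overline G$ is homotopic to a product of $w+1$ maps, and
  $\overline G{}^*[\overline N]^*$ consists of a single K\"unneth
  component. By Proposition~\ref{prop:component}, the
  map~$\overline G \circ \Delta$ has non-zero degree.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
  If $\|N\| > 0$, then $M \geq N$ by Theorem~\ref{thm:cancel}~(1), and
  so~$\|M\| \geq \|N\|$. If $\|N\| = 0$, the inequality is trivial.
  By~\eqref{eq:nonzero}, specialising $\Phi_w \circ g^*$ at a suitable
  rational number gives a homomorphism~$H^*(N) \longrightarrow H^*(M)$
  of graded algebras that does not vanish on~$[N]^*$. By Poincar\'e
  duality it is injective.
\end{proof}

\subsection{Aspherical targets}

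For aspherical targets, several K\"unneth components can occur; tori
are the basic example. We will separate the components by means of
central endomorphisms. We keep the notation of
Section~\ref{subsec:simvol} and do not distinguish between groups and
their classifying spaces.

\begin{proof}[Proof of Theorem~\ref{thm:cancel}~(2)]
  Because $\overline N$ is aspherical, we have
  $\overline G \simeq p \circ (\rho_0 \times \dots \times \rho_w)$
  for suitable maps~$\rho_i \colon M \longrightarrow B\Gamma_i$. Let
  \[ \eta := p^*[\overline N]^* \in H^n(\Pi), \]
  and let $U \subset H^n(\Pi)$ be the span of the
  classes~$\theta^*\eta$, where $\theta$ runs through all endomorphisms
  of~$\Pi$. We will show that $U$ contains every K\"unneth component
  of~$\eta$.

  This implies the theorem. Indeed, let
  $\rho := (\rho_0, \dots, \rho_w) \colon M \longrightarrow B\Pi$. By
  Proposition~\ref{prop:component}, we have $\rho^*\eta_J \neq 0$ for
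  some~$J$. If $\eta_J \in U$, then $\rho^*\theta^*\eta \neq 0$ for
  some~$\theta$, and so
  $p \circ \theta \circ \rho \colon M \longrightarrow \overline N$ has
  non-zero degree.

  \emph{Step 1: The kernel.}
  The central extension~$p$ gives an exact sequence
  \[ H_2(\Pi) \longrightarrow H_2(\Gamma) \longrightarrow K \otimes \Q
     \longrightarrow H_1(\Pi).
  \]
  The first map is surjective by Remark~\ref{rem:inj}, so the last one
  is injective. The group~$\Pi$ is finitely generated, and it is
  torsion-free because $\Gamma$ is. Hence $K$ embeds into the finitely
  generated free abelian group~$H_1(\Pi;\Z)/\text{torsion}$. It follows
  that $K \cong \Z^\kappa$ for some~$\kappa \in \N$, and that there are
  an integer~$m \geq 1$ and a
  homomorphism~$r \colon \Pi \longrightarrow K$ with
  $r(\gamma) = \gamma^m$ for all~$\gamma \in K$.

  \emph{Step 2: Poincar\'e duality.}
  By the first step, $B\Pi$ can be taken to be a principal
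  $T^\kappa$-bundle over~$\overline N$, which is a manifold. Let
  $[\Pi]$ be its fundamental class and let $\varphi \in H_\kappa(\Pi)$
  be the class of the fibre. Then $\eta \cap [\Pi] = \pm \varphi$. The
  class~$[\Pi]$ spans~$H_{n+\kappa}(\Pi)$, so it is a cross product of
  homogeneous classes of the groups~$\Gamma_i$. Capping with~$[\Pi]$
  therefore takes the K\"unneth components of~$\eta$ to those
  of~$\pm\varphi$. It thus suffices to show that all~$\varphi_J$ lie in
  \[ V := \bigl\{ \alpha \cap [\Pi] \bigm| \alpha \in U \bigr\}. \]

  Let $\theta$ be an injective endomorphism of~$\Pi$. Then $\theta$ is
  induced by a homotopy equivalence from the manifold~$B\Pi$ to one of
  its coverings. This covering has non-zero homology in the top degree,
  so it is finite, and $\deg\theta \neq 0$. In particular, $\theta^*$ is
  injective. As $U$ is finite-dimensional and $\theta^*U \subset U$, we
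  obtain~$\theta^*U = U$. The formula
  \[ \theta_*\bigl(\theta^*\alpha \cap [\Pi]\bigr)
     = \deg\theta \cdot \alpha \cap [\Pi]
  \]
  now shows that $\theta_*V \subset V$. In particular,
  $\theta_*\varphi \in V$.

  \emph{Step 3: Separating the components.}
  Let $\pr_i \colon \Pi \longrightarrow \Gamma_i \subset \Pi$ be the
  projections. Then $L := \prod_i \pr_i(K)$ is a finitely generated
  free abelian central subgroup of~$\Pi$ that contains~$K$.
  For~$e = (e_0,\dots,e_w) \in \Z^{w+1}$ we obtain an endomorphism
  \begin{align*}
    \theta_e \colon \Pi & \longrightarrow \Pi \\
    \gamma & \longmapsto \gamma \cdot \prod_{i=0}^w \pr_i\bigl(r(\gamma)\bigr)^{e_i}.
  \end{align*}
  It preserves~$L$, and its kernel is contained in~$L$. The determinant
  of~$\theta_e|_L$ is a polynomial in~$e$ with value~$1$ at~$e=0$. So
  $\theta_e$ is injective for all~$e$ in a Zariski dense subset
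  of~$\Z^{w+1}$.

  On~$K$, the map~$\theta_e$ agrees with the endomorphism of~$L$ that
  raises the $i$-th factor to the power~$1 + m e_i$. Since the
  inclusion~$L \longrightarrow \Pi$ respects the product
  decompositions, we conclude that
  \[ (\theta_e)_*\varphi
     = \sum_J \prod_{i=0}^w (1 + m e_i)^{j_i} \cdot \varphi_J.
  \]
  By the second step, this class lies in~$V$ for a Zariski dense set
  of~$e$. The polynomials~$\prod_i (1+me_i)^{j_i}$ are linearly
  independent. Hence $\varphi_J \in V$ for all~$J$, as required.
\end{proof}

There is no counterpart of Theorem~\ref{thm:cancel}~(2) for Cartesian
powers:

\begin{exa}[Cartesian squares]
  Let $A$ and~$B$ be the circle bundles with Euler numbers $2$ and~$3$
  over the same hyperbolic surface. Neither of them dominates the
  other~\cite[Lemma~3.4]{nww}. We set
  \[ M := (A \times A) \mathbin{\#} (B \times B)
     \qquad\text{and}\qquad
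     N := A \times B.
  \]
  The product of the two pinch maps shows
  that~$M \times M \geq N \times N$. Assume that~$M \geq N$. As $N$ is
  aspherical, every map~$M \longrightarrow N$ factors up to homotopy
  through the wedge of the two summands. Thus $A \times A$
  or~$B \times B$ dominates~$A \times B$. By
  Theorem~\ref{thm:cancel}~(2), we get $A \geq B$ or~$B \geq A$, a
  contradiction. So~$M \ngeq N$.
\end{exa}

\section{Sphere bundles with non-zero Euler class}\label{sec:bundles}

By Proposition~\ref{prop:component}, a counterexample to
Question~\ref{q:main} requires a target whose fundamental class can
spread over several K\"unneth components that cannot be rescaled
independently. We will use targets whose fundamental class is a
secondary class.

\subsection{A secondary class}

We compute with the graded commutative algebra of rational polynomial
differential forms~\cite{sullivan,fht}.

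\begin{defi}[Hopf class]
  Let $Z$ be a space, let $k$ and~$l$ be odd, and let $u \in H^k(Z)$
  and~$v \in H^l(Z)$ satisfy~$uv = 0$. Choose closed forms $\tilde u$
  and~$\tilde v$ representing $u$ and~$v$, and a form~$\zeta$
  with~$d\zeta = \tilde u \tilde v$. The \emph{Hopf class} of $u$
  and~$v$ is
  \[ \Hopf(u,v) := [\tilde u \tilde v \zeta] \in H^{2(k+l)-1}(Z). \]
\end{defi}

This is a variant of Whitehead's formula for the Hopf invariant,
closely related to Massey products and to the Bianchi--Massey tensor of
Crowley and Nordstr\"om~\cite{cn}. For invariants of this type as
obstructions to domination, see Milivojevi\'c, Stelzig, and
Zoller~\cite{msz}.

\begin{prop}[properties of the Hopf class]\label{prop:hopf}
  The class~$\Hopf(u,v)$ is well-defined and natural in~$Z$. For all
  classes~$b, b' \in H^*(Z)$ of even degree we have
  \[ \Hopf(bu, b'v) = (bb')^2 \cdot \Hopf(u,v). \]
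\end{prop}

\begin{proof}
  Forms of odd degree have square zero, so $\tilde u\tilde v\zeta$ is
  closed. Adding a closed form~$\chi$ to~$\zeta$ changes it
  by~$d(\zeta\chi)$. If $\tilde u$ is replaced by~$\tilde u + d\tau$,
  then we may replace $\zeta$ by~$\zeta + \tau\tilde v$, and
  $\tilde u\tilde v\zeta$ changes by
  \[ d\tau \cdot \tilde v \zeta = d(\tau \tilde v \zeta). \]
  The same argument applies to~$\tilde v$. Thus $\Hopf(u,v)$ is
  independent of the choices, and hence natural. For the last formula
  we use the primitive~$\tilde b \tilde b' \zeta$, where $\tilde b$
  and~$\tilde b'$ are closed forms representing $b$ and~$b'$.
\end{proof}

\subsection{Maps into sphere bundles}

The Hopf class has a universal example that is a manifold.

\begin{exa}[the manifolds~$N_{k,l}$]\label{exa:N}
  Let $k,l \geq 3$ be odd. Let $N_{k,l}$ be the pull-back of the unit
  tangent bundle of~$S^{k+l}$ along a smooth
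  map~$S^k \times S^l \longrightarrow S^{k+l}$ of degree~$1$. This is a
  $2$-connected smooth manifold of dimension~$2(k+l)-1$. We write $x$
  and~$y$ for the integral classes coming from the generators of
  $H^k(S^k;\Z)$ and~$H^l(S^l;\Z)$, and also for their rational images.
  The Euler class of the bundle is~$2xy$. So $N_{k,l}$ has the Sullivan
  model~$\Lambda(x,y,\zeta)$
  with~$d\zeta = xy$~\cite[Section~15]{fht}. In particular, $xy = 0$ in
  rational cohomology, and $\Hopf(x,y)$ is a non-zero multiple
  of~$[N_{k,l}]^*$.
\end{exa}

The following fact belongs to the theory of spaces with positive
weights~\cite{bmss}. We give a direct proof.

\begin{prop}[realising pairs of classes]\label{prop:realise}
  Let $k,l \geq 3$ be odd, let $Z$ be a finite CW-complex, and let
  $u \in H^k(Z)$ and~$v \in H^l(Z)$ satisfy~$uv=0$. Then there are a
  map~$g \colon Z \longrightarrow N_{k,l}$ and an integer~$D \geq 1$
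  with $g^*x = D \cdot u$ and~$g^*y = D \cdot v$.
\end{prop}

\begin{proof}
  Let $E$ be the homotopy fibre of the map
  \[ K(\Z,k) \times K(\Z,l) \longrightarrow K(\Z,k+l) \]
  given by twice the product of the fundamental classes. After
  multiplication by a positive integer, $u$ and~$v$ have integral lifts
  with product zero, and so they come from a map~$Z \longrightarrow E$.
  In the same way, $x$ and~$y$ come from a
  map~$j \colon N_{k,l} \longrightarrow E$. Both $E$ and~$N_{k,l}$ have
  the model~$\Lambda(x,y,\zeta)$, and $j^*$ preserves~$\Hopf(x,y)$. By
  Poincar\'e duality, $j^*$ is injective, and hence bijective. As both
  spaces are $2$-connected and of finite type, the homotopy fibre
  of~$j$ has finite homotopy groups.

  For a prime~$p$, there is a self-map~$\psi_p$ of the fibration
  \[ K(\Z,k+l-1) \longrightarrow E \longrightarrow K(\Z,k) \times K(\Z,l) \]
  that is multiplication by~$p$ on the base and by~$p^2$ on the fibre.
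  The reduced mod~$p$ cohomology of the base and of the fibre is
  generated by the fundamental classes under products and Steenrod
  operations, so $\psi_p$ annihilates it. By the Serre spectral
  sequence, $\psi_p$ acts nilpotently on~$H^i(E;\Z/p)$ for
  each~$i > 0$. Induction on the order of a finite abelian group~$A$
  now shows that every class in~$H^i(E;A)$ with~$i>0$ is annihilated
  by some composition of maps~$\psi_p$.

  Consider the Moore--Postnikov tower
  $\dots \longrightarrow E_1 \longrightarrow E_0 = E$ of~$j$. It
  consists of principal fibrations whose $k$-invariants have finite
  coefficients. If a composition of maps~$\psi_p$ lifts to~$E_i$, then
  the obstruction to lifting it to~$E_{i+1}$ can be removed by
  precomposing with further such maps. Hence, for every~$i$, some
  composition~$\psi \colon E \longrightarrow E$ lifts to~$E_i$. For $i$
  large compared with~$\dim Z$, the resulting
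  map~$Z \longrightarrow E \longrightarrow E_i$ lifts to~$N_{k,l}$, and
  this lift has the required properties.
\end{proof}

\section{A factor that does not cancel}\label{sec:counter}

We will construct a product~$X \times Y$ and two homology classes of
different bidegrees on which all relevant Hopf classes agree
(Section~\ref{subsec:complexes}). Representing homology classes by
manifolds then gives Theorem~\ref{thm:counter}
(Section~\ref{subsec:proof}).

\subsection{Two complexes}\label{subsec:complexes}

The complex~$X$ will carry classes $a_i$ and~$c_i$, and $Y$ will carry
classes $b_i$ and~$d_i$, of the following degrees:
\[
  \begin{array}{c|cccc}
    i     & 1   & 2   & 3   & 4   \\ \hline
    |a_i| & 25  & 23  & 20  & 18  \\
    |c_i| & 27  & 29  & 32  & 34  \\
    |b_i| & 116 & 118 & 121 & 123 \\
    |d_i| & 202 & 200 & 197 & 195
  \end{array}
\]
Thus, for all~$i$,
\[ |a_i| + |b_i| = 141, \quad |c_i| + |d_i| = 229, \quad
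   |a_i| + |c_i| = 52,  \quad |b_i| + |d_i| = 318.
\]

We begin with wedges $X_0 := X_1 \vee X_2 \vee X_3$ and
$Y_0 := Y_1 \vee Y_2 \vee Y_3$ and define integral classes of these
degrees on each summand. Classes that are not mentioned are zero on
that summand, and $\xi$ denotes the standard generator of the
cohomology ring of a complex projective space.
\begin{itemize}
  \item On $X_1 := N_{25,27}$, let $a_1 := x$ and~$c_1 := y$.
  \item On $X_2 := \CP^{52}$, let $a_3 := \xi^{10}$, $c_3 := \xi^{16}$,
    $a_4 := \xi^9$, and~$c_4 := \xi^{17}$.
  \item Let $X_3$ be the connected sum of the
    manifolds~$S^{|a_i|} \times S^{|c_i|}$ for~$i \in \{1,2,3\}$. Let
    $a_i$ and~$c_i$ be the generators coming from the $i$-th summand,
    with signs such that
    \[ a_1c_1 = a_2c_2 = -a_3c_3 = [X_3]^*. \]
  \item On $Y_1 := \CP^{318}$, let $b_1 := \xi^{58}$,
    $d_1 := \xi^{101}$, $b_2 := -\xi^{59}$, and~$d_2 := \xi^{100}$.
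  \item On $Y_2 := N_{121,197}$, let $b_3 := x$ and~$d_3 := y$.
  \item Let $Y_3$ be the connected sum of the
    manifolds~$S^{|b_i|} \times S^{|d_i|}$ for~$i \in \{2,3,4\}$. Let
    $b_i$ and~$d_i$ be the generators coming from the summand with
    index~$i$, with signs such that
    \[ b_2d_2 = b_3d_3 = -b_4d_4 = [Y_3]^*. \]
\end{itemize}

Next we remove all other cohomology in low degrees. The eight classes
on~$X_0$ define a map
\[ X_0 \longrightarrow \prod_{i=1}^4 K(\Z,|a_i|) \times K(\Z,|c_i|) \]
between simply connected spaces of finite type. By attaching finitely
many cells of dimension at most~$35$ to~$X_0$, we extend it to a
$35$-connected map on a finite complex~$X$. Likewise, attaching
finitely many cells of dimension at most~$230$ to~$Y_0$ gives a finite
complex~$Y$ with a $230$-connected map
to~$\prod_i K(\Z,|b_i|) \times K(\Z,|d_i|)$. The classes extend to $X$
and~$Y$, and we keep their names. Because $2 \cdot 18 > 35$
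and~$2 \cdot 116 > 230$, we obtain:
\begin{itemize}
  \item The classes $1$, $a_i$, $c_i$ form a basis of~$H^{\leq 34}(X)$.
    The restriction to~$X_0$ is injective in degrees greater than~$35$.
    Moreover, $\dim X = 104$.
  \item The classes $1$, $b_i$, $d_i$ form a basis
    of~$H^{\leq 229}(Y)$. The restriction to~$Y_0$ is injective in
    degrees greater than~$230$.
\end{itemize}

\begin{prop}[the classes in degrees $141$ and~$229$]\label{prop:bases}
  The four classes~$a_i \times b_i$ form a basis
  of~$H^{141}(X \times Y)$, and the four classes~$c_i \times d_i$ form
  a basis of~$H^{229}(X \times Y)$. The projection
  $X \times Y \times S^1 \longrightarrow X \times Y$ induces
  isomorphisms in these two degrees.
\end{prop}

\begin{proof}
  Let $X' := X \times S^1$, which has dimension~$105$. The degrees of
  the classes $a_i$ and~$c_i$ differ pairwise by at least~$2$. So
  $H^{|a_i|}(X')$ is spanned by~$a_i$, and $H^{|c_i|}(X')$ is spanned
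  by~$c_i$. We apply the K\"unneth theorem to~$X' \times Y$, using the
  basis of~$H^{\leq 229}(Y)$ above. The class~$1$ does not contribute,
  because~$141 > 105$. The classes~$d_i$ do not contribute to
  degree~$141$, because~$|d_i| > 141$. The classes~$b_i$ do not
  contribute to degree~$229$, because~$229 - |b_i| \geq 106$. What
  remains are the classes in the statement.
\end{proof}

Let
\[ \sigma_1 \in H_{103}(X), \quad \sigma_2 \in H_{104}(X), \quad
   \tau_1 \in H_{636}(Y), \quad \tau_2 \in H_{635}(Y)
\]
be the images of the top homology classes of $X_1$, $X_2$, $Y_1$,
and~$Y_2$ on which $\Hopf(x,y)$, $\xi^{52}$, $\xi^{318}$,
and~$\Hopf(x,y)$, respectively, take the value~$1$. Both
$\sigma_1 \times \tau_1$ and~$\sigma_2 \times \tau_2$ have
degree~$739 = 2 \cdot (141 + 229) - 1$.

\begin{prop}[two inseparable components]\label{prop:tied}
  Let $s_i, t_i \in \Q$ and let
  \[ u := \sum_{i=1}^4 s_i \cdot a_i \times b_i, \qquad
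     v := \sum_{i=1}^4 t_i \cdot c_i \times d_i.
  \]
  Then $uv = 0$ in~$H^{370}(X \times Y)$ if and only if
  $s_1t_1 = s_2t_2 = s_3t_3 = s_4t_4$. In this case,
  \[ \bigl\langle \Hopf(u,v), \sigma_1 \times \tau_1 \bigr\rangle
     = (s_1t_1)^2
     = \bigl\langle \Hopf(u,v), \sigma_2 \times \tau_2 \bigr\rangle.
  \]
\end{prop}

\begin{proof}
  The products~$a_ic_j$ have degree greater than~$35$, and the
  products~$b_id_j$ have degree greater than~$230$. So we may compute
  them on $X_0$ and~$Y_0$. Let~$i \neq j$. Then $a_ic_j = 0$ unless
  $\{i,j\} = \{3,4\}$, and $b_id_j = 0$ unless $\{i,j\} = \{1,2\}$.
  Thus all terms of~$uv$ with~$i \neq j$ vanish. For each~$i$, one of
  the degrees $|b_i|$ and~$|c_i|$ is even. With $\lambda_i := s_it_i$,
  we therefore obtain
  \[ uv = \sum_{i=1}^4 \lambda_i \cdot a_ic_i \times b_id_i
     \in H^{52}(X) \otimes H^{318}(Y).
  \]
  This class is zero if and only if its restrictions to the nine
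  products~$X_i \times Y_j$ with~$i,j \in \{1,2,3\}$ are zero. The
  restriction vanishes if $i=1$ or~$j=2$, because~$xy=0$. It also
  vanishes on~$X_2 \times Y_1$, where each term has a factor equal to
  zero. The other three restrictions are
  \begin{align*}
    (\lambda_1 - \lambda_2) \cdot [X_3]^* \times \xi^{159}
      & \quad\text{on~$X_3 \times Y_1$},\\
    (\lambda_2 - \lambda_3) \cdot [X_3]^* \times [Y_3]^*
      & \quad\text{on~$X_3 \times Y_3$},\\
    (\lambda_3 - \lambda_4) \cdot \xi^{26} \times [Y_3]^*
      & \quad\text{on~$X_2 \times Y_3$}.
  \end{align*}
  This proves the first claim.

  Now let~$uv=0$. On~$X_1 \times Y_1$, the classes $u$ and~$v$ restrict
  to $s_1 \cdot x \times \xi^{58}$ and~$t_1 \cdot y \times \xi^{101}$.
  On~$X_2 \times Y_2$, they restrict to $s_3 \cdot \xi^{10} \times x$
  and~$t_3 \cdot \xi^{16} \times y$. By Proposition~\ref{prop:hopf},
  the corresponding restrictions of~$\Hopf(u,v)$ are
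  \[ \lambda_1^2 \cdot \Hopf(x,y) \times \xi^{318}
     \qquad\text{and}\qquad
     \lambda_3^2 \cdot \xi^{52} \times \Hopf(x,y).
  \]
  Since $\lambda_1 = \lambda_3$, the second claim follows.
\end{proof}

\subsection{Construction of the manifolds}\label{subsec:proof}

We now apply Proposition~\ref{prop:thom} twice, first to obtain~$W$ and
then to obtain~$M$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
  We first treat the case~$n = 739$, with
  \[ N := N_{141,229}. \]

  \emph{The manifold~$W$.}
  Proposition~\ref{prop:thom} with $m = 636$ and~$r = 230$ provides a
  smooth $636$-manifold~$W$, a
  map~$p \colon W \longrightarrow Y \times S^1$, and a~$c \in \Q_{>0}$
  with
  \[ p_*[W] = c \cdot \bigl( \tau_1 \times [\mathrm{pt}] + \tau_2 \times [S^1] \bigr). \]
  The map~$p^*$ is bijective in degrees at most~$229$ and injective in
  degrees at most~$406$. Let $q \colon W \longrightarrow Y$ be the
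  first component of~$p$. Then
  \[ q_*[W] = c \cdot \tau_1
     \qquad\text{and}\qquad
     q_*\bigl( p^*(1 \times [S^1]^*) \cap [W] \bigr) = \pm c \cdot \tau_2.
  \]
  In particular, there is a class~$\tau \in H_{635}(W)$
  with~$q_*\tau = c \cdot \tau_2$.

  \emph{The manifold~$M$.}
  Proposition~\ref{prop:thom} with $m = 739$ and~$r = 230$ provides a
  smooth $739$-manifold~$M$, a
  map~$(e,h) \colon M \longrightarrow X \times W$, and
  a~$c' \in \Q_{>0}$ with
  \[ (e,h)_*[M] = c' \cdot \bigl( \sigma_1 \times [W] - \sigma_2 \times \tau \bigr). \]
  The map~$(e,h)^*$ is bijective in degrees at most~$229$ and injective
  in degrees at most~$509$.

  \emph{The product~$M \times W$ dominates~$N \times W$.}
  Let
  \[ u_0 := \sum_{i=1}^4 a_i \times b_i
     \qquad\text{and}\qquad
     v_0 := \sum_{i=1}^4 c_i \times d_i.
  \]
  Then $u_0v_0 = 0$ by Proposition~\ref{prop:tied}. So
  Proposition~\ref{prop:realise} gives a
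  map~$g \colon X \times Y \longrightarrow N$ and a~$D \geq 1$ with
  $g^*x = D \cdot u_0$ and~$g^*y = D \cdot v_0$. By
  Proposition~\ref{prop:tied},
  \[ \bigl\langle g^*\Hopf(x,y), \sigma_1 \times \tau_1 \bigr\rangle = D^4 \neq 0. \]
  Recall that $\Hopf(x,y)$ is a non-zero multiple of~$[N]^*$
  (Example~\ref{exa:N}). Hence the
  map~$M \times W \longrightarrow N \times W$ of
  Proposition~\ref{prop:exchange} has degree
  \[ \pm c c' \cdot \bigl\langle g^*[N]^*, \sigma_1 \times \tau_1 \bigr\rangle \neq 0. \]

  \emph{The manifold~$M$ does not dominate~$N$.}
  Let $\pi := (e, q \circ h)$, which is the composition
  \[ M \xrightarrow{\ (e,h)\ } X \times W
       \xrightarrow{\ \id_X \times p\ } X \times Y \times S^1
       \longrightarrow X \times Y.
  \]
  Each of these three maps induces isomorphisms on $H^{141}$
  and~$H^{229}$ and an injection on~$H^{370}$. For the first map this
  holds by construction, for the second one by the K\"unneth theorem,
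  and for the third one by Proposition~\ref{prop:bases} and the
  existence of a section. Moreover,
  \[ \pi_*[M] = cc' \cdot ( \sigma_1 \times \tau_1 - \sigma_2 \times \tau_2 ). \]

  Let $F \colon M \longrightarrow N$ be any map. There are classes
  $u \in H^{141}(X \times Y)$ and~$v \in H^{229}(X \times Y)$ with
  $\pi^*u = F^*x$ and~$\pi^*v = F^*y$. We have
  $\pi^*(uv) = F^*(xy) = 0$, and so~$uv = 0$. By naturality of the Hopf
  class and Propositions~\ref{prop:bases} and~\ref{prop:tied},
  \begin{align*}
    \bigl\langle F^*\Hopf(x,y), [M] \bigr\rangle
    & = \bigl\langle \Hopf(u,v), \pi_*[M] \bigr\rangle \\
    & = cc' \cdot \bigl\langle \Hopf(u,v),
        \sigma_1 \times \tau_1 - \sigma_2 \times \tau_2 \bigr\rangle
      = 0.
  \end{align*}
  Therefore, $\deg F = 0$.

  \emph{Higher dimensions.}
  For~$n > 739$, let $S := S^{n-739}$. Then
  \[ (M \times S) \times W \geq (N \times S) \times W. \]
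  By Theorem~\ref{thm:cancel}~(3), applied to the factor~$S$, the
  relation~$M \times S \geq N \times S$ would imply~$M \geq N$. So
  $M \times S$, $N \times S$, and~$W$ have the required properties.
\end{proof}

The targets in this proof have self-maps of arbitrarily large degree,
by Proposition~\ref{prop:realise}. In contrast, a manifold~$N$ with
non-zero simplicial volume is \emph{strongly inflexible}: each manifold
maps to~$N$ with only finitely many degrees. The strongly inflexible
manifolds with vanishing simplicial volume found by Fauser and
L\"oh~\cite{fl} are aspherical, so Theorem~\ref{thm:cancel} covers them
as well.

\begin{question}
  Does Question~\ref{q:main} have a positive answer for every strongly
  inflexible target~$N$\;? What is the smallest dimension of~$N$ in
  which cancellation fails\;?
\end{question}

\end{document}
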